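# Unipotent Representations and the Automorphic Dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove H. He's conjecture that the unipotent representations $\mathcal N(\mathcal O)$ of $O(p,q)$ and $Mp_{2n}(\mathbb R)$ are automorphic. We prove the analogous statement for $U(p,q)$, $Sp(p,q)$ and $O^*(2n)$. Each representation is realized by square integrable automorphic forms with a nonzero Fourier coefficient along a rational nilpotent orbit. No trace formula is used.

## Introduction

Arthur predicted unipotent representations as local components of square integrable automorphic forms [Ar89]. Their unitarity is a local consequence of this prediction. It is now known for real classical groups [BMSZ], and for all real Arthur packets [AIMV]. These local theorems do not produce the automorphic forms. In [He], Hongyu He constructed packets $\mathcal N(\mathcal O)$ of unitary representations by composing theta correspondences, and conjectured that all their members are automorphic. The goal of this paper is to prove that conjecture.

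### 0.1 Unitary dual and automorphic dual

Let $G$ be a classical group over $\mathbb Q$, or a metaplectic group. The automorphic dual $\Pi_{auto}(G)$ of Burger, Li and Sarnak [BLS] is the closure, in the unitary dual, of the spectra of $L^2(\Gamma\backslash G(\mathbb R))$ for all congruence subgroups $\Gamma$. It contains the tempered dual and is preserved by unitary parabolic induction. Representations attached to rigid orbits are not reached in either way. We shall show that the members of $\mathcal N(\mathcal O)$ occur discretely.

### 0.2 Nilpotent orbits and chains

Let $D$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$. Over $\mathbb Q$, let $D$ be $\mathbb Q$, an imaginary quadratic field or a definite quaternion algebra. A *space* $V$ is a finite dimensional $D$-module with a nondegenerate Hermitian or skew-Hermitian form. It is of orthogonal, symplectic or unitary type according to the complexification of its isometry group $G(V)$. Let $H$ be the hyperbolic plane.

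**Definition 0.1.** A *chain* is a sequence $V_0=0,\ V_1\neq0,\ V_2,\dots,V_d$ of spaces, alternately Hermitian and skew-Hermitian, with the following properties. Put $m_k=\dim V_k-\dim V_{k-1}$. For $k\ge2$,
$$V_k\cong V_{k-2}\oplus H^{m_{k-1}}\oplus M_k. \tag{0.1}$$
Here $M_k\neq0$ unless $V_k$ is of symplectic type, and $\dim M_k$ is even if $D=\mathbb R$ or $\mathbb Q$. We put $M_1=V_1$.

A chain records the successive deletion of columns from a signed Young diagram with column lengths $m_d\ge\dots\ge m_1$. For example,
$$O(1,0),\quad Mp_4,\quad O(6,3),\quad Mp_{16},\quad O(15,10),\quad Mp_{36}$$
come from a chain with column lengths $11,9,7,5,3,1$. If the orthogonal spaces of a chain over $D=\mathbb R$ or $\mathbb Q$ have odd dimension, $G(V)$ means the metaplectic group for symplectic $V$.

For a real chain, let $\mathcal N(V_\bullet)$ be the set of representations $\pi_d$ obtained from the recursion
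$$\pi_1=\eta_1,\qquad \pi_k=\theta(\pi_{k-1})\otimes\eta_k.$$
Here $\theta$ is Howe's correspondence [Ho], and $\eta_k$ is a unitary character of $G(V_k)$, taken to be trivial if $D=\mathbb H$.

### 0.3 Theta correspondence and automorphic forms

The natural plan is to carry out the same recursion with theta series. However, the forms that appear are in general not cuspidal. The theta integral may diverge, its value need not be square integrable, and it may vanish. In the stable range, such questions were studied by Li [Li]. A chain usually leaves the stable range after the first step.

We use three ideas from earlier work.

- We regularize by a central operator, following Kudla–Rallis [KR] and Ichino [Ic].
- We read square integrability from Kudla's filtration [Ku] at one prime. Mœglin's work on quadratic unipotent forms and on lifts of noncuspidal forms [Mo94], [Mo97] is the closest predecessor of this paper.
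- We prove nonvanishing by transporting a Fourier coefficient. The local form of this transport is due to Gomez–Zhu [GZ]. Its global form for cusp forms was studied by Gan–Wang [GW].

The point that allows noncuspidal forms is that, for suitable test vectors, the Fourier coefficient of the theta kernel has compact support on the automorphic quotient of the smaller group.

### 0.4 Main results

**Theorem 1.** *Let $V_\bullet$ be a real chain. There is a chain over $\mathbb Q$ with completion $V_\bullet$ and the following property. Every $\pi\in\mathcal N(V_\bullet)$ is nonzero, and is the real component of an irreducible representation $\Pi$ in the discrete automorphic spectrum of $G(V_d)$. Moreover, $\Pi$ has a nonzero Fourier coefficient along a rational nilpotent orbit with column lengths $m_d,\dots,m_1$.*

**Theorem 2.** *Let $G=O(p,q)$ or $Mp_{2n}(\mathbb R)$, and let $\mathcal O$ be an orbit in the class $\mathcal U$ of [He], for instance a special rigid orbit. Then every representation in $\mathcal N(\mathcal O)$ occurs discretely in $L^2(\Gamma\backslash G)$ for a congruence lattice $\Gamma$.*

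**Remark.**

1. Neither the nonvanishing nor the unitarity of $\pi$ is assumed in Theorem 1. Both are known by local methods [He], [BMSZ]. Here they follow from the global construction.
2. For quasi-split linear groups, automorphy can also be obtained from the endoscopic classification and the description of real Arthur packets (see [Ar13], [MR]). Our proof is independent of that theory. It treats arbitrary signatures, metaplectic groups and quaternionic groups together.
3. For $Mp_{2n}$ the rational structure is the standard one. For the other groups it is constructed from the chain.
4. We do not settle the converse. He asked whether quantum, parabolic and cohomological induction exhaust the automorphic dual ([He], Problems 5 and 6). That question contains Selberg's conjecture, and we make no progress on it.

## Chapter 1. Nilpotent Orbits

### 1.1 Notation

Spaces are now over $\mathbb Q$. Let $\mathbb A$ be the adeles and $\psi$ the standard character of $\mathbb Q\backslash\mathbb A$. Write $[G]=G(\mathbb Q)\backslash G(\mathbb A)$.

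**Notation 1.1.** Let $(V,B)$ and $(V',B')$ be spaces of opposite symmetry. Put $G=G(V)$ and $G'=G(V')$. We use the following notation.

1. $W=V\otimes_DV'$, with its usual symplectic form $\langle\ ,\ \rangle$.
2. $\omega$ is the oscillator representation of $G(\mathbb A)\times G'(\mathbb A)$, and $\vartheta:\omega\to\mathbb C$ is the theta functional.
3. $\chi_V$ is the splitting character. It is the discriminant character in orthogonal type and is trivial in symplectic type. In unitary type it is a Hecke character of $D$, chosen as usual.
4. $\Theta(\pi')$ is the local full lift, so that $\Theta(\pi')\otimes\pi'$ is the maximal $\pi'$-isotypic quotient of $\omega_v$.
5. $a(V,V')=\delta(\dim V-\dim V')+\epsilon_V$. Here $\delta=2$ if $D$ is a quaternion algebra and $\delta=1$ otherwise. The number $\epsilon_V$ is $1,-1,0$ in symplectic, orthogonal and unitary type respectively.

An element $e$ of the Lie algebra $\mathfrak g$ defines a form $q_e(x,y)=B(x,ey)$. Its symmetry is opposite to that of $B$, and its radical is $\ker e$. We call the space $(V/\ker e,q_e)$ the *descent* of $e$.

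A vector $T\in W$ gives maps $T:V\to V'$ and $T':V'\to V$, which are adjoint up to sign. Define $e_T\in\mathfrak g$ and $e'_T\in\mathfrak g'$ by
$$q_{e_T}(x,y)=B'(Tx,Ty),\qquad q_{e'_T}(x',y')=B(T'x',T'y').$$
These are the moment maps. Thus $\frac12\langle ZT,T\rangle=\kappa(e_T,Z)$ for $Z\in\mathfrak g$, where $\kappa$ is a nonzero multiple of the trace form that does not depend on $V'$. The same holds for $\mathfrak g'$.

### 1.2 Adding a column

**Definition 1.1.** A *graded nilpotent* on $V$ consists of a grading $V=\bigoplus V^i$, with $B(V^i,V^j)=0$ for $i+j\ne0$, and an element $e\in\mathfrak g$ of degree $-2$ with $\ker e\subset V^{\le0}$. Put
$$N=\exp\mathfrak g^{\ge2},\qquad \psi_e(n)=\psi(\kappa(e,\log n)).$$
The *$e$-coefficient* of a function $f$ on $[G]$ is
$$f_e(g)=\int_{[N]}f(ng)\,\psi_e(n)^{-1}\,dn.$$

**Lemma 1.1.** *Let $e'$ be a graded nilpotent on $V'$ with descent $V''$, and put $m'=\dim\ker e'$. Suppose that $V\cong V''\oplus H^{m'}\oplus M$. Then there are a graded nilpotent $e$ on $V$ with descent $V'$, and a map $T:V\to V'$ of degree $-1$, such that $e_T=e$, $e'_T=e'$, and*
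$$T:V^i\to V'^{\,i-1}\ \text{ is bijective for } i\ge1. \tag{1.1}$$

Proof: By the hypothesis, there is an injective isometry $T':(V',q_{e'})\to(V,B)$. Let $C$ be a graded complement of $\ker e'$, and put $K=T'(\ker e')$. By Witt's theorem,
$$V=T'C\oplus(K\oplus K^*)\oplus M,$$
with $K^*$ isotropic and dual to $K$. Put $T'(V'^{\,j})$ in degree $j-1$, give $K^*$ the dual grading, and put $M$ in degree $0$. Since $e'$ has degree $-2$, this grading is compatible with $B$.

The map $T$ has degree $-1$ and is surjective. Its kernel is $(T'V')^\perp=K\oplus M\subset V^{\le0}$. This proves (1.1). Put $e=e_T$. Then $\ker e=\ker T$, and $T$ identifies the descent of $e$ with $V'$. $\Box$

For a chain, start with $e_1=0$ on $V_1=V_1^0$. By (0.1), Lemma 1.1 produces graded nilpotents $e_k$ on $V_k$ with descent $V_{k-1}$. The rank of $e_k^j$ is $\dim V_{k-j}$ for $j\le k$. Hence the Young diagram of $e_k$ has column lengths $m_k,\dots,m_1$.

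## Chapter 2. Theta Lifts of Square Integrable Forms

### 2.1 Results of Kudla

**Notation 2.1.** Fix an odd prime $u$. We assume that $u$ is inert in $D$ if $D$ is imaginary quadratic, and that $D$ splits at $u$ if $D$ is a quaternion algebra. All spaces are assumed unimodular at $u$, and all splitting characters unramified at $u$.

In this section we work at $u$. By Morita equivalence, we may regard all spaces as spaces over a field $E$, which is $\mathbb Q_u$ or its unramified quadratic extension. The number $a(V,V')$ is unchanged.

An irreducible representation is of *unramified type* if it is a subquotient of a principal series $\mu_1\times\dots\times\mu_r\rtimes1$. Here the $\mu_i$ are unramified characters of $E^\times$, and $1$ is the trivial representation of the group of the anisotropic kernel. For the metaplectic group, the usual Weil factor is understood. The *support* is the set $\{\mu_i^{\pm1}\}$.

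Let $X$ be a nonzero isotropic subspace. A real number $s$ is an *exponent along $X$* if the scalars $t\in GL(X)$ act on a subquotient of the normalized Jacquet module by a character of absolute value $|t|^s$. A representation is *negative* if all its exponents, along all $X$, are negative. The trivial representation is negative unless the space is a split quadratic plane.

The following facts are from [Ku] and [MVW, Ch. 3]. For the normalization of the filtration, see [GT, Lemma 5.1].

**Theorem 2.1 (Kudla).** *Let $\pi'$ be a representation of $G'(\mathbb Q_u)$ of unramified type, and put $a=a(V,V')$.*

1. *If $a\ge2$, an irreducible quotient of $\Theta(\pi')$ is of unramified type. Its support consists of the support of $\pi'$ multiplied by $\chi_{V'}\chi_V^{-1}$, together with characters $\chi_{V'}|\cdot|^{x}$ with $|x|\le\frac{a-1}2$.*
2. *If $a\le-2$ and $\Theta(\pi')\neq0$, the support of $\pi'$ contains $\chi_V|\cdot|^{(-a-1)/2}$.*
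3. *Let $X\subset V$ be isotropic of dimension $j$. Every exponent of $\Theta(\pi')$ along $X$ has the form*
$$\tfrac12\,i(i-a)+s',\qquad 0\le i\le j.$$
*Here $s'$ is the exponent of a subquotient $\tau\otimes\pi_0'$ of the Jacquet module of $\pi'$ along an isotropic subspace $X'$ of dimension $j-i$, and $\pi_0'$ has a nonzero lift to $G(X^\perp/X)$. If $i=j$, then $s'=0$ and $\pi_0'=\pi'$.*

Part (3) follows from Kudla's filtration and second adjointness. The relevant piece of the filtration is induced from $\chi_{V'}|\det|^{(i-a)/2}$ on $GL_i$, the regular representation of $GL_{j-i}$, and the oscillator representation of the smaller pair.

**Definition 2.1.** We say that $\pi'$ is *good for $V$* if $a\ge2$, $\pi'$ is negative and of unramified type, and its support contains no $\chi_V|\cdot|^x$ with $x\ge\frac{a-1}2$.

**Lemma 2.2.** *If $\pi'$ is good for $V$, then $\Theta(\pi')$ is negative.*

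Proof: Consider an exponent as in Theorem 2.1 (3). We have
$$a(X^\perp/X,\ X'^\perp/X')=a-2i.$$
Suppose that $i\ge a$. Then $a-2i\le-2$. By Theorem 2.1 (2), the support of $\pi_0'$, and hence that of $\pi'$, contains $\chi_V|\cdot|^{(2i-a-1)/2}$. Since $2i-a-1\ge a-1$, this is excluded.

So $0\le i<a$. Both $\frac12 i(i-a)$ and $s'$ are at most $0$. The first is negative if $i>0$, and the second is negative if $i<j$. $\Box$

### 2.2 Regularization

Let $\Pi'$ be an irreducible representation in the discrete spectrum of $G'$. Suppose that $\Pi'_u$ is good for $V$.

If $V'$ is anisotropic over $\mathbb Q$, put $z=1$. Otherwise, let $c$ be the value of $\chi_V|\cdot|^{(a+1)/2}$ at a uniformizer $\varpi$. Let $z$ be the element of the Bernstein center of $G'(\mathbb Q_u)$ which equals
$$\prod_i\big(\mu_i(\varpi)+\mu_i(\varpi)^{-1}-c-c^{-1}\big)$$
on the unramified component, and zero on the other components. Then $z$ acts on $\Pi'_u$ by a scalar $z(\Pi')\ne0$.

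Write $\vartheta_\phi(g,g')=\vartheta(\omega(g,g')\phi)$.

**Lemma 2.3.** *The function $\vartheta_{z\phi}(g,g')$ is rapidly decreasing on $[G']$. The bounds are polynomial in $g$ and continuous in the Schwartz function $\phi_\infty$.*

Proof: We may assume that $V'$ has a rational isotropic line $\ell$. Realize $\omega$ in the mixed model. It consists of Schwartz functions of $x\in\operatorname{Hom}_D(\ell,V)(\mathbb A)$ with values in the oscillator representation of $V\otimes(\ell^\perp/\ell)$.

Evaluation at $x=0$ maps $\omega_u$ to a representation of $G'(\mathbb Q_u)$ induced from the stabilizer of $\ell$. The inducing character of $GL_\delta(E)$ is $\chi_V|\det|^{(a+\delta)/2}$, whose support contains $\chi_V|\cdot|^{(a+1)/2}$. Hence $z$ annihilates this induced representation. So the term $x=0$ is absent from $\vartheta_{z\phi}(g,g')$, for all $g$ and $g'$.

On a Siegel set of $G'$, we may assume that the torus coordinate $t$ on $\ell$ dominates the other coordinates and their inverses, up to a constant. It acts on the model by $x\mapsto xt$ and a power of $t$. The sum over nonzero rational $x$ therefore decreases faster than any power of $t$. The other coordinates and $g$ contribute only polynomial factors. $\Box$

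For $f\in\Pi'$, define the *regularized lift*
$$\theta(\phi,f)(g)=\int_{[G']}\vartheta_{z\phi}(g,g')\,\overline{f(g')}\,dg'.$$
Since $z$ is central, this map is $G'$-invariant and $G$-equivariant. For $K$-finite $\phi$, its values are automorphic forms. Let $\theta(\Pi')$ be their span. At each place $v$, it is a sum of quotients of $\Theta(\Pi'_v)$.

### 2.3 Square integrability

**Theorem 2.4.** *Every form in $\theta(\Pi')$ is square integrable.*

Proof: By Langlands' criterion [MW, I.4.11], it suffices to show that the exponents of the constant term along the stabilizer of each rational isotropic subspace $X$ are negative.

Such an exponent is the real number $s$ for which a generalized eigencharacter of the center of $GL(X)(\mathbb A)$ has absolute value $|t|^s$. The constant term factors through the Jacquet module at $u$. Hence $s$ is an exponent of $\Theta(\Pi'_u)$ along $X$. By Lemma 2.2, $s<0$. $\Box$

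## Chapter 3. A Nonvanishing Theorem

In this chapter, $e'$, $e$ and $T$ are as in Lemma 1.1, and $\Pi'$ is as in Section 2.2. We prove the following.

**Theorem 3.1.** *If $\Pi'$ has a nonzero $e'$-coefficient, then $\theta(\Pi')$ has a nonzero $e$-coefficient.*

### 3.1 Partial theta functionals

Let $L\subset W$ be a rational isotropic subspace. For $w\in W$, let $\mathrm{ev}^L_w$ be Heisenberg translation by $w$, followed by evaluation at $0$ in the mixed model for $L$. Its values lie in the oscillator representation of $L^\perp/L$. Let $\Lambda^L_w$ be its composite with the theta functional of $L^\perp/L$. Then
$$\vartheta=\sum_{w\in(W/L^\perp)(\mathbb Q)}\Lambda^L_w. \tag{3.1}$$
Suppose that $p$ is unipotent, preserves $L$ and acts trivially on $L^\perp/L$. Then $\Lambda^L_w\circ\omega(p)=\Lambda^L_{p^{-1}w}$. If moreover $p^{-1}w-w\in L$, then
$$\Lambda^L_w\circ\omega(p)=\psi\big(\tfrac12\langle w,p^{-1}w\rangle\big)\Lambda^L_w. \tag{3.2}$$
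The last two formulas hold at each place for $\mathrm{ev}^L_w$.

**Notation 3.1.** Identify $W$ with $\operatorname{Hom}_D(V,V')$. Put $X=V^{>0}$, $x_0=T|_X$, and
$$L=\{w\mid w(V^{\ge0})=0\},\qquad L_1=\{w\mid w(X)=0,\ w(V^0)\subset V'^{>0}\}.$$
Then
$$W/L^\perp=\operatorname{Hom}(X,V'),\quad L^\perp/L=\operatorname{Hom}(V^0,V'),\quad L_1^\perp/L_1=\operatorname{Hom}(V^0,V'^{\,0}).$$
Put $\Lambda=\Lambda^{L_1}_T$. Write $N=A\ltimes N_1$, where $A=N\cap GL(X)$ and $N_1$ acts trivially on $X$. Let $N'=\exp\mathfrak g'^{\ge2}$, and let $Z'\subset N'$ be the pointwise stabilizer of $V'^{\ge0}$ in $G'$.

By (1.1), $x_0$ is an isomorphism of $X$ onto $V'^{\ge0}$. Hence $Z'$ is the stabilizer of $x_0$. The groups $A$ and $N'/Z'$ consist of all automorphisms $1+Y$ of $X$, respectively of $V'^{\ge0}$, with $Y$ of degree at least $2$. So $x_0$ identifies $A$ with $N'/Z'$.

Let $p=(n,n')\in N\times N'$ satisfy $n'x_0=x_0\,n|_X$. Then $p^{-1}T-T\in L_1$. Since $T$ has degree $-1$, only the degree $2$ part of $\log p$ contributes to $\langle T,p^{-1}T\rangle$. By (3.2),
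$$\Lambda\circ\omega(n,n')=\psi_e(n)\,\psi_{e'}(n')\,\Lambda. \tag{3.3}$$
Define
$$F_\phi(g')=\int_{A(\mathbb A)}\Lambda(\omega(n,g')\phi)\,\psi_e(n)^{-1}dn=\int_{Z'(\mathbb A)\backslash N'(\mathbb A)}\Lambda(\omega(n'g')\phi)\,\psi_{e'}(n')^{-1}dn'. \tag{3.4}$$
The two integrals agree by (3.3). They converge absolutely, because $x_0A$ is an affine subspace of $\operatorname{Hom}(X,V')$. We have $F_\phi(n'g')=\psi_{e'}(n')F_\phi(g')$.

### 3.2 The coefficient of the theta kernel

**Lemma 3.2.** *For every $\phi$,*
$$\int_{[N]}\vartheta_\phi(n,g')\,\psi_e(n)^{-1}dn=\sum_{\gamma\in N'(\mathbb Q)\backslash G'(\mathbb Q)}F_\phi(\gamma g').$$

Proof: We may assume that $g'=1$. In (3.1), represent $x\in\operatorname{Hom}(X,V')(\mathbb Q)$ by the map $w$ which equals $x$ on $X$ and vanishes on $V^{\le0}$.

The group $N(\mathbb Q)$ permutes the terms. The subgroup $N_w=\{n\mid n^{-1}w-w\in L\}$ is normal in the stabilizer of $x$, and acts on $\Lambda^L_w$ by the character (3.2). The orbit of $x$ contributes zero unless this character is $\psi_e$.

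1. The subgroup of $N$ fixing $V^{\ge0}$ pointwise lies in $N_w$. On this subgroup, the two characters agree exactly when
$$B'(xv,xv')=q_e(v,v')\qquad(v,v'\in X). \tag{3.5}$$
The radical of $q_e$ on $X$ is $V^{\ge2}$.

2. Suppose that $x$ satisfies (3.5), and that $xk=0$ for some $k\ne0$. Let $k_j$ be the nonzero component of $k$ of lowest degree. Then $j\ge2$. Let $\lambda$ be a $D$-linear form on $V$ vanishing on $V^i$ for all $i\neq j-2$. Let $Y\in\mathfrak g$ be the map $v\mapsto k\lambda(v)$ minus its adjoint.

   Then $Y\in\mathfrak g^{\ge2}$. The adjoint takes values in $V^{2-j}$, so $w\circ Y=0$. Hence $\exp(tY)$ lies in $N_w$ and acts trivially on $\Lambda^L_w$. On the other hand, $\kappa(e,Y)$ is a nonzero multiple of the trace of $\lambda(ek_j)$. Since $ek_j\neq0$, it is nonzero for some $\lambda$. Thus only injective $x$ contribute.

3. By Witt's theorem, the injective solutions of (3.5) form the orbit $G'(\mathbb Q)x_0$. The sum of the corresponding terms is
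$$\sum_{\gamma\in Z'(\mathbb Q)\backslash G'(\mathbb Q)}\Lambda^L_T(\omega(\gamma)\phi).$$

4. Expand $\Lambda^L_T=\sum_y\Lambda^{L_1}_{T+y}$, where $y$ runs over $\operatorname{Hom}(V^0,V'^{<0})(\mathbb Q)$. For $n\in N_1$, let $b\in\operatorname{Hom}(V^0,V^{\ge2})$ be the restriction of $\log n$ to $V^0$. By (3.2), $n$ acts on the term $y$ by
$$\psi_e(n)\,\psi(\pm\langle x_0b,y\rangle).$$
By (1.1), $x_0b$ runs over all of $\operatorname{Hom}(V^0,V'^{>0})$, which is dual to the space of $y$. So integration over $[N_1]$ retains only the term $y=0$, which is $\Lambda$.

5. It remains to integrate over $[A]$. Split the sum over $\gamma$ into a sum over $N'(\mathbb Q)\backslash G'(\mathbb Q)$ and a sum over $(Z'\backslash N')(\mathbb Q)\cong A(\mathbb Q)$. By (3.3), the second sum unfolds the integral to $A(\mathbb A)$. $\Box$

### 3.3 The unramified computation

For $\phi=\bigotimes\phi_v$, the function $F_\phi$ is obtained by applying the theta functional of $L_1^\perp/L_1$ to $\bigotimes F_v$, where
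$$F_v(g')=\int_{A(\mathbb Q_v)}\mathrm{ev}^{L_1}_T(\omega(n,g')\phi_v)\,\psi_e(n)^{-1}dn.$$

Fix a maximal order of $D$, and graded lattices in $V$ and $V'$. Let $p$ be an odd prime at which all the data have good reduction and $\phi_p$ is the unramified vector. In particular, the lattices are self-dual, (1.1) holds integrally, and $e$ is injective on $X$ modulo $p$. Let $K'_p$ be the stabilizer of $V'(\mathbb Z_p)$.

**Lemma 3.3.** *The function $F_p$ is supported on $N'(\mathbb Q_p)K'_p$, and $F_p(1)$ is the unramified vector.*

Proof: Suppose that $F_p(g')\neq0$. Multiplying $g'$ on the left by an element of $N'(\mathbb Q_p)$, we may assume that $x=g'^{-1}x_0$ is integral. Then
$$F_p(g')=\mathrm{ev}^{L_1}_T(\omega(g')\phi_p)\int_{\{n\in A(\mathbb Q_p)\,\mid\, xn\text{ is integral}\}}\psi_e(n)^{-1}dn. \tag{3.6}$$

Put $\mathcal L=x^{-1}(V'(\mathbb Z_p))$. This is a lattice containing $X(\mathbb Z_p)$. Let $\mathcal L^j$ be the projection of $\mathcal L\cap V^{\ge j}$ to $V^j$. We show that $\mathcal L^j=V^j(\mathbb Z_p)$ for all $j\ge1$.

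Let $j\ge3$. The domain in (3.6) consists of the elements $1+Y$ with
$$Y(V^i(\mathbb Z_p))\subset\mathcal L\cap V^{\ge i+2}\qquad(i\ge1).$$
These $Y$ form a lattice. The measure is additive Haar measure in $Y$, and $\psi_e(1+Y)$ is an additive character of $Y$. Since the integral is nonzero, this character is trivial on the lattice. This says that $e\mathcal L^j\subset V^{j-2}(\mathbb Z_p)$. Hence $\mathcal L^j=V^j(\mathbb Z_p)$.

Let $j=2$. Take $b\in\operatorname{Hom}(V^0(\mathbb Z_p),\mathcal L\cap V^{\ge2})$, and let $n_b\in N_1$ be the exponential of $b$ minus its adjoint. The value of $\omega(g')\phi_p$ at $x_0$ is the $g'$-translate of the unramified vector for $L^\perp/L$. The element $n_b$ acts on this value by Heisenberg translation by $\pm x_0b=\pm g'xb$. Since $xb$ is integral, it acts trivially. By (3.3) and (3.6), $\psi_e(n_b)=1$. Thus $e\mathcal L^2\subset V^0(\mathbb Z_p)$, and $\mathcal L^2=V^2(\mathbb Z_p)$.

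Let $j=1$. The form $q_e$ is integral on $\mathcal L^1$ and unimodular on $V^1(\mathbb Z_p)$. So these two lattices coincide.

It follows that $\mathcal L=X(\mathbb Z_p)$. Thus $x$ and $x_0$ are primitive embeddings into a self-dual lattice which induce the same form. By Witt's theorem over $\mathbb Z_p$, we have $x\in K'_px_0$, and so $g'\in Z'(\mathbb Q_p)K'_p$.

For $g'=1$, the domain in (3.6) is $A(\mathbb Z_p)$. This gives the last assertion. $\Box$

### 3.4 Proof of Theorem 3.1

Choose $f\in\Pi'$ with $f_{e'}\neq0$. Since $\Pi'$ is stable under the Lie algebra and under representatives of all components of $G'(\mathbb A)$, analyticity allows us to assume that $f_{e'}(1)\neq0$.

In the mixed model for $L$, we have $\Lambda(\phi)=\Lambda_0(\phi(x_0))$. Here $\Lambda_0$ is a nonzero functional on the oscillator representation $\omega_0$ of $L^\perp/L$. Choose a pure tensor $\xi=\bigotimes\xi_v$ with $\Lambda_0(\xi)\ne0$. Let $S$ be a finite set of places, containing $\infty$, outside which $f$ and $\xi$ are unramified and Lemma 3.3 applies.

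For $v\notin S$, let $\phi_v$ be unramified. For $v\in S$, let $\phi_v=\alpha_v\otimes\xi_v$. Here $\alpha_v\ge0$ is a test function with $\alpha_v(x_0)>0$, supported in a small compact set of injective maps. By Witt's theorem, $G'(\mathbb Q_v)x_0$ is closed in the set of injective maps. So $F_v$ has compact support modulo $N'(\mathbb Q_v)$.

By Lemma 3.3, $F_\phi$ has compact support modulo $N'(\mathbb A)$. Hence the function in Lemma 3.2 has compact support on $[G']$, and we may integrate it against $\bar f$ and unfold. The operator $z$ acts on $\phi$ as convolution with a compactly supported function, so it can be moved onto $f$. Using the second formula in (3.4), we obtain
$$\theta(\phi,f)_e(1)=C\,z(\Pi')\int_{Z'(\mathbb Q_S)\backslash G'(\mathbb Q_S)}\alpha_S(g'^{-1}x_0)\,\Lambda_0(\omega_0(g')\xi)\,\overline{f_{e'}(g')}\,dg',$$
with $C>0$. In the metaplectic case, the product of the last two factors descends to the linear group.

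This product is continuous and nonzero at $g'=1$. So the integral is nonzero when the support of $\alpha_S$ is small enough. By the continuity in Lemma 2.3, we may then replace $\phi_\infty$ by a $K$-finite vector. $\Box$

## Chapter 4. Construction of the Automorphic Representations

### 4.1 One step

**Theorem 4.1.** *Let $e'$ and $e$ be as in Lemma 1.1. Let $\Pi'$ be an irreducible representation in the discrete spectrum of $G'$. Suppose that $\Pi'$ has a nonzero $e'$-coefficient, and that $\Pi'_u$ is good for $V$. Then there is an irreducible representation $\Pi$ in the discrete spectrum of $G$ such that*

1. *$\Pi$ has a nonzero $e$-coefficient;*
2. *$\Pi_\infty\cong\theta(\Pi'_\infty)$;*
3. *$\Pi_u$ is a quotient of $\Theta(\Pi'_u)$, and is negative and of unramified type.*

Proof: By Theorem 2.4, $\theta(\Pi')$ is a direct sum of irreducible square integrable representations. By Theorem 3.1, some summand $\Pi$ has a nonzero $e$-coefficient. Each $\Pi_v$ is an irreducible quotient of $\Theta(\Pi'_v)$. Now (2) is Howe's theorem [Ho], and (3) follows from Theorem 2.1 and Lemma 2.2. $\Box$

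### 4.2 Proof of Theorem 1

Choose $D$ and $u$ as in Notation 2.1. By weak approximation on diagonal forms, choose rational spaces $M_k$ which have the given real completions and are unimodular at $u$. We also require:

$(*)$ if $M_k$ is of orthogonal type and $\delta\dim M_k=2$, then $\chi_{M_k}$ is nontrivial at $u$.

Define rational spaces $V_k$ by (0.1), and graded nilpotents $e_k$ as in Section 1.2.

Each character $\eta_k$ is the real component of an automorphic character $\tilde\eta_k$ which is trivial at $u$. For $O(p,q)$, the characters are generated by the determinant and the sign of the spinor norm. For the first, take the product of the determinants at $\infty$ and at one prime other than $u$. For the second, compose the spinor norm with an odd quadratic character which is trivial at $u$. For $U(p,q)$, compose the determinant with an automorphic character of $U(1)$ which has the required weight and is unramified at $u$. Twisting by $\tilde\eta_k$ does not affect the nonvanishing of Fourier coefficients.

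Put $a_k=a(V_k,V_{k-1})$. For $k\ge2$,
$$a_k-a_{k-1}=\delta\dim M_k+2\epsilon_{V_k}\ge0,$$
with equality exactly in the situation of $(*)$. Moreover $a_k\ge2$ for $k\ge2$.

We construct representations $\Pi_k$ in the discrete spectrum of $G(V_k)$ with the following properties.

1. The real component of $\Pi_k$ is $\pi_k$, and $\Pi_k$ has a nonzero $e_k$-coefficient.
2. $\Pi_{k,u}$ is negative and of unramified type. The members of its support have absolute values $|\cdot|^x$ with $|x|\le\frac{a_k-1}2$.
3. If $V_k$ is of symplectic type, the only possible member with $x=\frac{a_k-1}2$ is $\chi_{V_{k-1}}|\cdot|^x$.

Take $\Pi_1=\tilde\eta_1$. By $(*)$, $V_1$ is not a split quadratic plane at $u$. So $\Pi_1$ is square integrable and has these properties.

Suppose that $\Pi_{k-1}$ has been constructed. We claim that $\Pi_{k-1,u}$ is good for $V_k$. If $a_k>a_{k-1}$, this follows from (2). If $a_k=a_{k-1}$, then $V_{k-1}$ is of symplectic type. By $(*)$, we have at $u$
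$$\chi_{V_k}=\chi_{V_{k-2}}\,\chi_{M_k}\neq\chi_{V_{k-2}},$$
and the claim follows from (2) and (3).

Apply Theorem 4.1, and let $\Pi_k$ be the twist of the resulting representation by $\tilde\eta_k$. Property (1) is clear, and (2) follows from Theorem 2.1 (1). So does (3), since $a_k>a_{k-1}$ when $V_k$ is of symplectic type. Taking $\Pi=\Pi_d$ proves Theorem 1. $\Box$

### 4.3 Proof of Theorem 2

Let $\mathcal O\in\mathcal U$ have signed Young diagram $\mathbf D$. Let $\mathbf D(k)$ consist of its last $k$ columns, and let $V_k$ be the corresponding real space.

A row of $\mathbf D(k)$ of length at least two has one $+$ and one $-$ in its first two boxes. So (0.1) holds, with $M_k$ given by the rows of length one. By the definition of $\mathcal U$, the column lengths all have the same parity, and $m_k>m_{k-1}$ when $V_k$ is orthogonal. Hence $V_\bullet$ is a chain.

The packet $\mathcal N(\mathcal O)$ is built from characters by the lifts $\theta_s$, by twists with characters, and by two further operations. When it is nonzero, $\theta_s$ is Howe's correspondence ([He], Section 3.1). We check that the two further operations do not lead outside $\mathcal N(V_\bullet)$. They are the contragredient and, for metaplectic groups, conjugation $\tau$ by a similitude with multiplier $-1$.

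Irreducible representations of orthogonal groups are self-dual, and their nilpotent orbits are stable under $-1$. So nothing is added at an orthogonal step.

At a metaplectic step, the two operations are applied to representations attached to $-\mathcal O=\tau(\mathcal O)$. The chain of this orbit is obtained from $V_\bullet$ by negating all the orthogonal forms. Either operation replaces $\psi$ by $\bar\psi$ in the oscillator representation, which has the same effect as negating the orthogonal form. Together with self-duality at the preceding step, this shows that the result lies in $\mathcal N(V_\bullet)$.

By induction, $\mathcal N(\mathcal O)\subset\mathcal N(V_\bullet)$. Theorem 1 now applies, since the automorphic quotient at a fixed finite level is a finite union of congruence quotients. $\Box$

## Chapter 5. Perspectives

Chains do not account for all special unipotent representations. In [BMSZ], there are also steps to a symplectic group with $a_k=a_{k-1}$. At such a step the map $T'$ of Lemma 1.1 acquires a kernel, and Lemma 3.2 has to be modified. We have not carried this out.

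The lattices in Theorem 1 contain unipotent elements whenever $d\ge2$, and the proof uses them in an essential way.

**Problem.** Let $\pi$ be a unipotent representation attached to a nonzero rigid orbit. If $\pi$ is automorphic for a given rational form of $G$, must its complex orbit have a rational point?

## References

[AIMV] J. Adams, A. Ionov, L. Mason-Brown and D. Vogan, *The unitarity of Arthur packets for real reductive groups*, arXiv:2606.01609.

[Ar89] J. Arthur, *Unipotent automorphic representations: conjectures*, Astérisque 171–172 (1989).

[Ar13] J. Arthur, *The Endoscopic Classification of Representations*, AMS Colloquium Publications 61, 2013.

[BMSZ] D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, *Special unipotent representations of real classical groups: construction and unitarity*, arXiv:1712.05552.

[BLS] M. Burger, J.-S. Li and P. Sarnak, *Ramanujan duals and automorphic spectrum*, Bull. Amer. Math. Soc. 26 (1992).

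[GT] W. T. Gan and S. Takeda, *A proof of the Howe duality conjecture*, J. Amer. Math. Soc. 29 (2016).

[GW] W. T. Gan and B. Wang, *Generalised Whittaker models as instances of relative Langlands duality II: Plancherel density and global periods*, 2024.

[GZ] R. Gomez and C.-B. Zhu, *Local theta lifting of generalized Whittaker models associated to nilpotent orbits*, Geom. Funct. Anal. 24 (2014).

[He] H. He, *Unipotent Representations and Quantum Induction*, arXiv, 2002.

[Ho] R. Howe, *Transcending classical invariant theory*, J. Amer. Math. Soc. 2 (1989).

[Ic] A. Ichino, *On the regularized Siegel–Weil formula*, J. Reine Angew. Math. 539 (2001).

[Ku] S. Kudla, *On the local theta-correspondence*, Invent. Math. 83 (1986).

[KR] S. Kudla and S. Rallis, *A regularized Siegel–Weil formula: the first term identity*, Ann. of Math. 140 (1994).

[Li] J.-S. Li, *Automorphic forms with degenerate Fourier coefficients*, J. Reine Angew. Math. 490 (1997).

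[Mo94] C. Mœglin, *Représentations unipotentes et formes automorphes de carré intégrable*, Forum Math. 6 (1994).

[Mo97] C. Mœglin, *Non nullité de certains relèvements par séries thêta*, J. Lie Theory 7 (1997).

[MR] C. Mœglin and D. Renard, *Sur les paquets d'Arthur des groupes classiques réels*, J. Eur. Math. Soc. 22 (2020).

[MVW] C. Mœglin, M.-F. Vignéras and J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291, 1987.

[MW] C. Mœglin and J.-L. Waldspurger, *Spectral Decomposition and Eisenstein Series*, Cambridge University Press, 1995.
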